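# Strongly-coupled cores (do not) have positive energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the sharp bound $\Delta\phi<\frac{\pi}{2\sqrt{k_N}}$ on moduli space excursions, found by Heidenreich and Lotito for spherically symmetric charged black holes, follows from positivity of energy. It holds in the static, spherically symmetric exterior of any core with non-negative Brown–York energy. The core need not contain a horizon or be described by the low-energy action. A single inequality contains both the directional derivative bound and the charge threshold bound across a connected band. For black holes, we also extend the full charge threshold bound to any non-negative scalar potential. Finally, we construct static black holes with non-spherical fields that violate both bounds by an arbitrarily large amount.

## 1 Introduction

A charged black hole pulls the moduli towards smaller values of its charge function $Q(\phi)$. At zero temperature it pulls them all the way to a critical point [1, 2]. Its properties can therefore depend on distant parts of the moduli space, where the effective field theory (EFT) is not known.

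Heidenreich and Lotito [3] showed that this dependence is limited. Outside a spherically symmetric black hole, the moduli travel less than $\frac{\pi}{2\sqrt{k_N}}$ through regions where $Q$ is at least its initial value (the *charge threshold bound*). Here $k_N=\frac{d-3}{d-2}\kappa_d^2$. Under a curvature condition, the same limit applies to motion in a direction of non-decreasing $Q$ (the *directional derivative bound*). They used these bounds to exclude strongly coupled black holes from the proof [4] of the Weak Gravity Conjecture in bosonic string theory. They asked whether the two bounds can be unified, and whether they survive without spherical symmetry.

The argument of [3] imposes regularity at the horizon and carries this condition outwards using the two-derivative action with exact moduli. That action is thus assumed to hold in the region that is supposed to be unknown. A strongly coupled region could instead contain a potential or a charged condensate, and it might support objects with no horizon.

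In this paper we remove this assumption and answer both questions. Our main result (§3) replaces the horizon condition by the requirement that the inner edge of the known region enclose non-negative energy. The constant is unchanged, and the two bounds, across a connected band, become special cases of one inequality. We also allow a potential in the known region (§4). We then show that spherical symmetry of the fields in the known region cannot be dropped (§5).

The idea of bounding an excursion by the positivity of the enclosed energy is due to Nicolis [5]. For a neutral spherical source in $d=4$, he found $\sqrt{k_N}\,\Delta\phi<1.33$. Our theorem covers both his setting and that of [3], and shows that solutions between the two never exceed $\pi/2$. The effect of particular potentials on black hole excursions was studied in [6].

The outline is as follows. In §2 we collect the field equations. In §3 and §4 we derive the two bounds, and in §5 we construct the counterexample. We apply the results to string theory in §6 and conclude in §7. Appendix A proves an elementary inequality, and Appendix B constructs an asymptotic solution needed in §5.

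## 2 Background and notation

In $d\ge4$ dimensions we consider the action

$$S=\int d^dx\sqrt{-g}\left[\frac{\mathcal R}{2\kappa_d^2}-\frac12G_{ij}\nabla\phi^i\cdot\nabla\phi^j-\frac12\mathfrak f_{ab}F^a\cdot F^b-V\right],\tag{2.1}$$

with smooth couplings and charge function $Q^2=\mathfrak f^{ab}Q_aQ_b$. Dyonic charges only change the function $Q^2$. We take $V=0$ except in §4, and set $k_N=1$ except in the final statements.

An *exterior* is a static, spherically symmetric, asymptotically flat solution

$$ds^2=-N^2dt^2+d\ell^2+r^2d\Omega_{d-2}^2,\qquad \phi^i=\phi^i(\ell),$$

defined outside some sphere, with $N\to1$ at infinity. Let $\mathcal A$ be the area of the sphere of radius $r$. As in [3], we use the coordinate $d\tau=-d\ell/(N\mathcal A)$, which vanishes at infinity and increases inwards. Primes denote $\tau$ derivatives. Define

$$m=-\frac{N'}{N},\qquad \sigma^2=G_{ij}\phi^{i\prime}\phi^{j\prime},\qquad Z=\frac{r}{(d-3)N\mathcal A},\qquad y=\frac{Z'^2-1}{Z^2}.$$

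These definitions give $u:=dr/d\ell=Z'-mZ$. With $\mathcal V=2N^2\mathcal A^2V$, the Einstein equations are

$$m'=-N^2Q^2+\frac{\mathcal V}{d-3},\qquad m^2+\sigma^2=N^2Q^2+\mathcal V+y,\qquad \left(\frac uN\right)'=\frac{Z\sigma^2}{N}.\tag{2.2}$$

The last equation shows that $u\geq N>0$. Together they give

$$\frac{Z''}{Z}=y+\frac{d-2}{d-3}\mathcal V.\tag{2.3}$$

When $V=0$, $y$ is constant and

$$Z=\frac{\sinh\sqrt y\,\tau}{\sqrt y},\qquad m'=-(m^2-y+\sigma^2)\le0,\qquad \frac{D\phi^{i\prime}}{d\tau}=\frac12N^2\nabla^iQ^2.\tag{2.4}$$

A black hole has $y\ge0$ and $m>\sqrt y$, which is the horizon condition used in [3]. We assume neither inequality.

The Brown–York energy [7] of a sphere is

$$\mathcal E=(d-3)\frac{\mathcal A}{r}(1-u),\qquad b:=N\mathcal E=m+\frac{1-Z'}{Z}.\tag{2.5}$$

For any $V$, the definitions and the last equation of (2.2) give

$$m^2-y-b^2=\frac{2u(1-Z')}{Z^2},\qquad b'=-mb-\sigma^2-\tfrac12(m^2-y-b^2).\tag{2.6}$$

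Our only condition on the *core*, meaning everything inside a sphere $\tau=\tau_1$, is

$$\mathcal E(\tau_1)\ge0.\tag{2.7}$$

This holds for any static spherical core with non-negative energy density and a regular center or horizon. Indeed, $r^{d-3}(1-u^2)$ is then non-decreasing in $r$, and it is non-negative at a center and wherever $u=0$. In $d=4$, (2.7) also holds whenever the sphere bounds a compact spacelike hypersurface obeying the dominant energy condition [8, 9]. Such a core need not be static or symmetric.

## 3 Cores of non-negative energy

### 3.1 A common measure of the excursion

We call a region $\mathcal B$ of moduli space a **test band** if it carries the following data.

1. A symmetric tensor $K\succeq0$ and a function $U\ge0$ such that
$$\nabla_{(i}K_{jk)}=0,\qquad \nabla_iU=K_i{}^j\nabla_jQ^2.\tag{3.1}$$

2. Finitely many functions $\mathfrak D_\alpha$ such that $H:=K+\sum_\alpha d\mathfrak D_\alpha\otimes d\mathfrak D_\alpha\preceq G$ and, for some functions $c_\alpha\ge0$,
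$$\nabla\mathfrak D_\alpha\cdot\nabla Q^2=2c_\alpha Q^2,\qquad \nabla\nabla\mathfrak D_\alpha+c_\alpha(G-H)\succeq0.\tag{3.2}$$

Suppose that $\phi(\tau)\in\mathcal B$ for $\tau_0\le\tau\le\tau_1$, with $U=0$ at $\tau_0$. We measure the excursion by

$$\Delta=\int_{\tau_0}^{\tau_1}\sqrt w\,d\tau,\qquad w=K(\phi',\phi')+\sum_\alpha(\mathfrak D_\alpha')_+^2,\tag{3.3}$$

where $x_+=\max(x,0)$. Set

$$I=w-N^2U,\qquad J=m^2-y+I.$$

By (2.4) and (3.1), the derivative of $K(\phi',\phi')-N^2U$ is $2mN^2U=2m(w-I)$. By (2.4) and (3.2),

$$\mathfrak D_\alpha''=c_\alpha N^2Q^2+\nabla\nabla\mathfrak D_\alpha(\phi',\phi')\ge c_\alpha\left[m^2-y+H(\phi',\phi')\right]\ge c_\alpha J.$$

Therefore

$$I\le w\le\sigma^2,\qquad I(\tau_0)\ge0,\qquad I'\ge2m(w-I)\ \text{ wherever }J\ge0.\tag{3.4}$$

These are the only properties of the band that we use. The two signs of $y$ require different arguments.

### 3.2 The case $y<0$

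Here $Z'\le1$. By (2.5) and (2.6), $m\le b$ and $b^2<m^2-y$. Moreover, $b'<0$ whenever $b=0$, so (2.7) forces $b>0$ for $\tau<\tau_1$.

We use the energy itself as a clock, defining

$$\cos\vartheta=\frac{b}{\sqrt J}.$$

Initially $J>b^2$, so $\vartheta(\tau_0)>0$. As long as $J>b^2$, (2.4) and (3.4) give $J'\ge-2m(J+\sigma^2-w)$. We also have $m/J\le1/b$. Using (2.6),

$$\begin{aligned}(\log\cos\vartheta)'&\le-\frac1b\left[\sigma^2+\tfrac12(m^2-y-b^2)\right]+\frac mJ(\sigma^2-w)\\&\le-\frac{w+J-b^2}{2b}\ \le\ -\sqrt w\,\tan\vartheta.\end{aligned}$$

Thus $\vartheta'\ge\sqrt w$, and in particular $J>b^2$ persists. Since $\vartheta\le\pi/2$, we find $\Delta<\pi/2$.

### 3.3 The case $y\ge0$

Now (2.7) reads $m(\tau_1)\ge\sqrt y\tanh(\sqrt y\,\tau_1/2)$. This allows $m<\sqrt y$, where the clocks of [3] are imaginary. We argue in three steps:

1. We discard the motion that $w$ does not measure.
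2. We compare the result with a solution of constant charge.
3. We bound the resulting function of two parameters.

Shift and rescale $\tau$ so that the band is traversed for $0\le\tau\le1$, rescaling $m,\sigma,w,I$ accordingly. This leaves $\Delta$ and (3.4) unchanged and replaces $y$ by $Y^2=y(\tau_1-\tau_0)^2$. Since $\tau_0\geq0$, we have

$$m(1)\ge\mu:=Y\tanh(Y/2).$$

**Step 1.** Define $\hat m$ and $\hat\chi$ by

$$\hat m'=-(\hat m^2-Y^2+w)_+,\qquad\hat m(1)=\mu,\qquad\hat\chi=-\int_0^\tau\hat m.$$

By (2.4), $m'\le-(m^2-Y^2+w)_+$. Comparing the two backwards from $\tau=1$ gives $\mu\le\hat m\le m$.

Let $\hat J=\hat m^2-Y^2+I\le J$. Wherever $\hat J>0$, (3.4) gives

$$\hat J'\ge-2\hat m(\hat m^2-Y^2+w)+2\hat m(w-I)=-2\hat m\hat J.$$

Also $\hat\chi''=-\hat m'\ge\hat J_+$. Setting $\hat Q^2=\hat J(0)_+$ and using $I(0)\geq0$, we obtain

$$\hat\chi''\ge\hat Q^2e^{2\hat\chi},\qquad\hat m(0)^2\le Y^2+\hat Q^2.\tag{3.5}$$

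Since $w\le Y^2-\hat m^2-\hat m'$, the Cauchy–Schwarz inequality gives

$$\Delta^2\le\int_0^1w\le Y^2+\hat m(0)-\mu-\int_0^1\hat m^2.\tag{3.6}$$

**Step 2.** Let $\bar\chi$ solve

$$\bar\chi''=\hat Q^2e^{2\bar\chi},\qquad\bar\chi(0)=0,\qquad\bar\chi'(1)=-\mu.\tag{3.7}$$

It exists because it minimizes the strictly convex, coercive functional $\int_0^1(\chi'^2+\hat Q^2e^{2\chi})+2\mu\chi(1)$ subject to $\chi(0)=0$.

The difference $\eta=\hat\chi-\bar\chi$ obeys $\eta(0)=\eta'(1)=0$. By (3.5), $\eta''\ge0$ wherever $\eta>0$. Multiplying by $\eta_+$ and integrating by parts shows that $\eta\le0$. With $\bar m=-\bar\chi'$, it follows that

$$\int_0^1(\hat m^2-\bar m^2)\ge2\int_0^1\bar\chi'\eta'=-2\mu\,\eta(1)-2\int_0^1\bar\chi''\eta\ge0.\tag{3.8}$$

**Step 3.** The quantity $\delta^2:=\hat Q^2e^{2\bar\chi}-\bar m^2$ is constant, and $\delta^2\ge-\mu^2$. Put

$$\Lambda^2=Y^2+\delta^2\ge0,\qquad m_0=\bar m(0).$$

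Integrating $\bar m'=-\bar m^2-\delta^2$ gives $\int_0^1\bar m^2=m_0-\mu-\delta^2$. Also $Y^2+\hat Q^2=\Lambda^2+m_0^2$. Combining (3.5), (3.6) and (3.8),

$$\Delta^2\le\Psi:=\Lambda^2+\sqrt{\Lambda^2+m_0^2}-m_0.\tag{3.9}$$

In Appendix A we prove that $\Psi<\pi^2/4$ for all $Y,\hat Q\ge0$. Together with §3.2, this establishes our main result.

> **The positive energy bound on moduli space excursion.** Consider an exterior with $V=0$, defined for $0\le\tau\le\tau_1$, whose inner sphere has $\mathcal E\ge0$. Suppose that the moduli lie in a test band for $\tau_0\le\tau\le\tau_1$, with $U=0$ at $\tau_0$. Then
> $$\int_{\tau_0}^{\tau_1}\Big[K(\phi',\phi')+\sum_\alpha(\mathfrak D_\alpha')_+^2\Big]^{1/2}d\tau<\frac{\pi}{2\sqrt{k_N}}.\tag{3.10}$$
> No other assumption is made about the region $\tau>\tau_1$.

### 3.4 Special cases

Taking $K=G$, $U=Q^2-Q_0^2$ and no $\mathfrak D_\alpha$ gives the charge threshold bound for each connected stretch of the path with $Q\ge Q_0$, where $Q_0$ is the value at its outer end. Taking $K=U=0$ and a single distance function $\mathfrak D$, the conditions (3.2) become exactly the two hypotheses of the directional derivative bound. The examples in §3.1 of [3] approach saturation, so the constant in (3.10) is optimal.

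The bound also covers new cases for ordinary black holes. The functions $\mathfrak D_\alpha$ need not have unit gradient or geodesic gradient flows. Several of them can be combined in quadrature, together with $K$.

For example, let the moduli space be a product $\mathcal M_1\times\mathcal M_2$ with $Q^2=Q_1^2(\phi_1)+Q_2^2(\phi_2)$, and take $K$ to be the metric of $\mathcal M_1$. Then (3.10) bounds the length of any stretch in $\mathcal M_1$ on which $Q_1$ stays above its initial value. This holds even if $Q_1$ oscillates and the total $Q$ decreases.

Some condition on the core is necessary. For $Q=0$ and $y>m^2$, the speed $\sigma$ is a non-zero constant and $\tau$ is unbounded, so the excursion is infinite [5].

## 4 Scalar potentials

The bound (3.10) allows a potential inside the core. We now allow any $V\ge0$ in the exterior as well, for a charged black hole with a smooth horizon. In this case the band need not be connected.

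Set $P=\sigma/N$ and

$$\mathfrak M^2=\frac{m^2-y}{N^2}=Q^2+2\mathcal A^2V-P^2.\tag{4.1}$$

For $V=0$, $\mathfrak M$ is the clock used in [3]. Its square is the radial tension times $2\mathcal A^2$, and the monotonicity of such tensions underlies the no-hair arguments of [10, 11]. Equations (2.2), (2.3) and (2.6) give

$$(\mathfrak M^2)'=-2mP^2-2\,\frac{d-2}{d-3}\,\frac{u\mathcal V}{N^2Z},\qquad\mathcal E'=-N\left[P^2+\tfrac12(\mathfrak M^2-\mathcal E^2)\right].\tag{4.2}$$

The second equation is the Hamiltonian constraint, and we use it as in a Bogomolny argument [12].

Neither quantity works as a clock alone. The potential can make $m$ too small, and $\mathcal E$ need not be monotonic. We therefore use

$$C^2=\min(\mathfrak M^2,\mathcal E^2).$$

Note that $\mathcal E>0$, since the energy density is non-negative and there is a horizon.

Where $\mathfrak M^2\le\mathcal E^2$, (2.6) gives $Z'\ge1$. Hence $y\ge0$ and $m\ge b>0$, so $\mathfrak M^2$ is non-increasing. Where $\mathcal E^2\le\mathfrak M^2$, we have $\mathcal E'\le-NP^2$. Thus $C^2$ is non-increasing everywhere. At the horizon $P\to0$, so $C^2$ has a positive limit $C_h^2$, and $C\geq C_h>0$ throughout.

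Fix a radius $r_0$ and let $Q_0^2$ be the value of $Q^2+2\mathcal A^2V$ there. Then $C\le Q_0$ inside $r_0$. At points where $Q\ge Q_0$, (4.1) gives $P^2+\mathfrak M^2\ge Q_0^2$, and there are two cases.

- If $C=\mathfrak M$, then $m\ge N\mathfrak M$, so $C'\le-NP^2\le-\sigma\sqrt{Q_0^2-C^2}$.
- If $C=\mathcal E$, then $C'\le-\frac N2(P^2+Q_0^2-C^2)\le-\sigma\sqrt{Q_0^2-C^2}$.

In both cases $C'\le-NP^2$, so the moduli cannot move while $C=Q_0$. Hence $\arccos(C/Q_0)$ never decreases, and it increases by at least the distance travelled with $Q\ge Q_0$. Its final value is less than $\pi/2$. We conclude:

> **The charge threshold bound with a potential.** For a spherically symmetric charged black hole with a smooth horizon and any $V\ge0$, the total distance travelled between $r_0$ and the horizon through regions with $Q\ge Q_0$ satisfies
> $$\Delta\phi<\frac{\pi}{2\sqrt{k_N}},\qquad Q_0^2=\left(Q^2+2\mathcal A^2V\right)\big|_{r_0}.\tag{4.3}$$
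> If $\mathcal A^2V\to0$ at infinity, one may take $r_0=\infty$ and $Q_0=Q(\phi_\infty)$.

For $V=0$ this is the full charge threshold bound of [3].

## 5 An example violating the bounds without spherical symmetry

We now construct static black holes in $d=4$ whose moduli travel arbitrarily far uphill. The moduli form a hedgehog, as in a global monopole [13]. Tangential electric fields supply the pressure that supports it, like the orbiting particles of an Einstein cluster [14]. As in inverse constructions of hairy black holes [15], we choose the geometry first and then solve for the couplings.

### 5.1 The ansatz

Take the moduli space to be $\mathbb R^3$, with metric $d\theta^2+\Sigma(\theta)^2d\Omega_2^2$ and $\phi_\infty=0$. There are four gauge fields $A^0,A^i$. At $\phi=\theta\hat n$, let $\mathfrak f$ act as a $2\times2$ matrix $\mathfrak f_\parallel(\theta)$ on the span of $A^0$ and $\hat n_iA^i$, and as a number $f_\perp(\theta)$ on the other two directions. We set

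$$ds^2=-h^2B\,dt^2+\frac{dr^2}{B}+r^2d\Omega_2^2,\qquad B=1-\frac{2M(r)}r,$$
$$\phi^i=\theta(r)\hat x^i,\qquad A^0=a_0(r)\,dt,\qquad A^i=a_1(r)\hat x^i\,dt.$$

The metric is round, but the fields depend on the angles. With dots denoting $r$ derivatives, the Maxwell equations are

$$\mathbf q=\binom{q_0}{q_1}:=\frac{r^2}{h}\,\mathfrak f_\parallel\binom{\dot a_0}{\dot a_1},\qquad\dot q_0=0,\qquad\dot q_1=\frac{2f_\perp a_1}{hB}.\tag{5.1}$$

Only $A^0$ carries net charge, so $Q^2=(4\pi q_0)^2(\mathfrak f_\parallel^{-1})_{00}$. The stress tensor is built from four energy densities,

$$\gamma_r=B\dot\theta^2,\qquad\gamma_\perp=\frac{\Sigma^2}{r^2},\qquad e_r=\frac{\mathbf q^T\mathfrak f_\parallel^{-1}\mathbf q}{r^4},\qquad e_\perp=\frac{f_\perp a_1^2}{h^2Br^2}.\tag{5.2}$$

Write the Einstein tensor in an orthonormal frame as $\mathrm{diag}(\rho,p,p_\perp,p_\perp)$. With $N=h\sqrt B$,

$$\rho=\frac{2\dot M}{r^2},\qquad\nu:=\frac{r\dot N}N=\frac{M+r^3p/2}{rB},\qquad2p_\perp=2p+r\dot p+\nu(\rho+p).$$

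The Einstein equations are then

$$e_r=p_\perp+\gamma_r,\qquad4e_\perp=\rho+p-2\gamma_r,\qquad4\gamma_\perp=\rho-p-2e_r.\tag{5.3}$$

Thus $M$, $p$ and $\gamma_r$ determine all four densities. Our first task is to make them positive.

### 5.2 The geometry

Put the horizon at $r=1$, and let

$$B_c=\frac{10}{11}-\frac5{2r}+\frac{35}{22}r^{-11/10}.$$

This function is increasing for $r\geq1$, has a simple zero at $r=1$, and exceeds $\frac12$ for $r\ge4$. The corresponding density is $\rho_c=\frac1{4r^3}+\frac{B_c}{10r^2}$.

Let $\omega(x)$ be a smooth non-increasing function that equals $1$ for $x\le1$ and vanishes exactly for $x\ge2$. For a large radius $r_*$, define a background by $M^{(0)}(1)=\frac12$ and

$$\rho^{(0)}=\rho_c\,\omega\!\left(\frac r{2r_*}\right),\qquad p^{(0)}=-\frac1{4r^3}\,\omega\!\left(\frac r{r_*}\right),\qquad\gamma_r^{(0)}=\frac{\rho^{(0)}+p^{(0)}}4.$$

For $1<r\le r_*$, (5.3) gives

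$$\gamma_r=2e_\perp=\frac{B_c}{40r^2},\qquad e_r=\frac1{40r^2}+\frac{19}{160r^3},\qquad4\gamma_\perp=\frac{21}{80r^3}+\frac{2B_c-1}{20r^2}.\tag{5.4}$$

All four densities are positive. For $\gamma_\perp$, one checks $r\le4$ and $r\ge4$ separately.

For $r_*\le r<4r_*$ and $r_*\to\infty$, both $p$ and $r\dot p$ are $o(\rho)$, and $0<\nu\le\frac1{20}+o(1)$. Hence

$$(\gamma_r,e_r,e_\perp,\gamma_\perp)=\left(\tfrac14,\ \tfrac14+\tfrac\nu2,\ \tfrac18,\ \tfrac18-\tfrac\nu4\right)\rho^{(0)}+o(\rho^{(0)}),\tag{5.5}$$

which is again positive. Fix $r_*$ large enough for this to hold. For $r\ge4r_*$ the background is Schwarzschild, with $2M_\infty<r_*$.

To obtain couplings that are smooth at $\phi=0$, we attach an exact solution of the theory

$$\Sigma=\theta,\qquad\mathfrak f=\frac{\mathbb 1}{1+\theta^2}.\tag{5.6}$$

Appendix B constructs such a *tail* on $r\ge r_*$. It has mass $M_\infty$ and a small charge $q_0=\varepsilon$, and tends smoothly to Schwarzschild as $\varepsilon\to0$. Its functions $\theta$, $a_1$ and $-q_1$ are positive and increase inwards.

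Denote the tail by a subscript $T$. With $\bar\omega=1-\omega(r/r_*)$, set

$$M=M^{(0)}+\bar\omega(M_T-M_\infty),\qquad p=p^{(0)}+\bar\omega p_T,\qquad\gamma_r=\gamma_r^{(0)}+\bar\omega\gamma_{r,T}.$$

For $r\le r_*$ nothing changes, and for $r\ge4r_*$ we have exactly the tail. On $[r_*,2r_*]$, positivity persists for small $\varepsilon$.

On $[2r_*,4r_*]$, $\rho^{(0)}$ is decreasing, so $|M-M_T|\le\text{const}\cdot\rho^{(0)}$. It follows that

$$2(p_\perp-p_{\perp,T})=\nu\rho^{(0)}+(\nu-\nu_T)(\rho_T+p_T)=(\nu+o(1))\rho^{(0)}$$

as $\varepsilon\to0$. Each density therefore exceeds its tail value by the non-negative amount (5.5). For small $\varepsilon$ all four densities are positive for $r>1$.

For small $\varepsilon$ we also have

$$r^4e_r\ge(1+\theta_T^2)|\mathbf q_T|^2\big|_{r=4r_*}\qquad\text{on }[1,4r_*].\tag{5.7}$$

On $[2r_*,4r_*]$ this follows from $e_r\ge e_{r,T}$ and the monotonicity of the tail. On $[1,2r_*]$ it holds because the right-hand side vanishes as $\varepsilon\to0$.

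### 5.3 The couplings

Integrate $r\dot h/h=r^2(\rho+p)/2B$ and $\dot\theta=-\sqrt{\gamma_r/B}$ inwards from the tail. By (5.4), both $h$ and $\theta$ are smooth at the horizon, and $\dot\theta=-1/(\sqrt{40}\,r)$ for $r\le r_*$. Thus $\theta$ is a good radial coordinate, and its horizon value obeys

$$\theta_h>\frac{\log r_*}{\sqrt{40}}.\tag{5.8}$$

We can now define the couplings as functions of $\theta$ through (5.2), starting with $\Sigma=r\sqrt{\gamma_\perp}$.

Choose a smooth function $a_1$ that equals the tail for $r\ge4r_*$, is at least $a_1(4r_*)$ on $[4r_*-\eta,4r_*]$, and equals $\lambda B$ on $[1,4r_*-\eta]$. Then (5.2) determines $f_\perp$, which is smooth and positive up to the horizon. Equation (5.1) determines $q_1<0$, through $\dot q_1=2hr^2e_\perp/a_1$.

On $[1,4r_*]$, $q_1$ varies by $O(\eta)+O(1/\lambda)$. Taking $\eta$ small and then $\lambda$ large, and using (5.7), we obtain

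$$f_\perp<1,\qquad|\mathbf q|^2<r^4e_r.$$

Define a vector $\mathbf z$ by $z_1=r^2\dot a_1/h-q_1$ and $\mathbf z\cdot\mathbf q=r^4e_r-|\mathbf q|^2>0$. This is possible because $q_0\ne0$. With $\mathbf q_\perp=(q_1,-q_0)$ and any function $\zeta>0$, set

$$\mathfrak f_\parallel^{-1}=\mathbb 1+\frac{\mathbf z\mathbf z^T}{\mathbf z\cdot\mathbf q}+\zeta\,\mathbf q_\perp\mathbf q_\perp^T\succ\mathbb 1.\tag{5.9}$$

This reproduces $e_r$ and $\dot a_1$, and (5.1) then defines $a_0$. In the tail we take $\zeta=\theta^2/|\mathbf q|^2$, which gives (5.6).

In the tail, $Q$ and $Q\Sigma$ have positive $\theta$ derivatives. Since $q_1\ne0$, we can preserve this everywhere by making $\zeta$ grow fast enough. Finally, extend the couplings smoothly past $\theta_h$, keeping these strict inequalities.

The Einstein and Maxwell equations hold by construction. The contracted Bianchi identity then says that the moduli equations, contracted with $\nabla_\mu\phi^i$, vanish. On a static slice $\nabla\phi$ is invertible, so the moduli equations hold too. The horizon is smooth because $B$ has a simple zero, $h>0$, and $a_1$ vanishes with $B$.

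For $\mathfrak D=\theta$, the two conditions of the directional derivative bound are $\partial_\theta Q\ge0$ and $\partial_\theta(Q\Sigma)\ge0$. Since $r_*$ in (5.8) is arbitrarily large, we have shown the following.

> **Failure of the bounds without spherical symmetry.** For every $L$ there is a smooth four-dimensional theory (2.1), with $V=0$, that has a static, asymptotically flat, charged black hole with a connected non-degenerate horizon and these properties:
>
> 1. $\mathfrak f^{ab}(\phi)\succ\mathfrak f^{ab}(\phi_\infty)$ for all $\phi\ne\phi_\infty$, so every charge function is smallest at $\phi_\infty$.
> 2. For the charge of the black hole, the distance from $\phi_\infty$ satisfies both conditions of the directional derivative bound at all $\phi\neq\phi_\infty$.
> 3. At every point of the horizon, the moduli are more than a distance $L$ from $\phi_\infty$.

## 6 Applying the bounds in string theory

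Consider a solution with only electric NSNS charge in a perturbative string vacuum. Section 5.1 of [3] shows that the canonically normalized $d$-dimensional dilaton satisfies (3.2) at weak coupling, with room to spare for loop corrections.

Suppose that a static spherical exterior reaches

$$\Phi_d=\Phi_{d,\infty}+\frac{\pi(d-2)}{4\sqrt{d-3}},$$

which is a distance $\frac{\pi}{2\sqrt{k_N}}$ from the vacuum at tree level. For small asymptotic coupling this value is still perturbative. Apply (3.10) between the first sphere on which it is reached and the last preceding sphere on which $\Phi_d=\Phi_{d,\infty}$. The inner sphere must then have $\mathcal E<0$.

Thus a strongly coupled core inside such an exterior has negative energy. The conclusion of [3] holds whatever fields and interactions appear at strong coupling, provided they respect (2.7). It also applies to horizonless objects.

The stronger bound that [3] obtains from a lower bound on the slope of $\log Q$ does not extend to general cores when that slope is large. Cores of very small charge approach the value $1.33/\sqrt{k_N}$ of [5], whatever the slope.

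The black holes of §5 do not threaten the Weak Gravity Conjecture, since their mass is much larger than their charge. We also do not claim that their couplings arise in string theory.

## 7 Conclusions

The constant $\frac{\pi}{2\sqrt{k_N}}$ does not depend on the existence of a horizon or on the form of the theory beyond the test band. It follows from the field equations in the known region and the sign of the enclosed energy. For black holes, the charge threshold bound also survives any non-negative potential. Neither bound holds for all static black holes.

Two questions remain open. For general cores we have treated connected bands only, and we do not claim that distances in disconnected bands can be added as they are in (4.3). Our counterexample also uses several gauge fields and moduli. It would be interesting to know whether a bound without symmetry holds for one gauge field and one modulus.

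## A Proof that $\Psi<\pi^2/4$

We use the notation of §3.3. The function $n=e^{-\bar\chi}$ obeys

$$n''=-\delta^2n,\qquad n(0)=1,\qquad n'(0)=m_0,\qquad n'(1)=\mu\,n(1).$$

If $\Lambda=0$ then $\Psi=0$, so assume $\Lambda>0$. For $Y>0$, the inequality $\coth x\le\frac1x+\frac x3$ gives

$$\frac1\mu\le\frac2{Y^2}+\frac16.\tag{A.1}$$

### A.1 Case I: $\mu\le1$

Since $\frac\pi2\tanh\frac\pi4>1$, we have $Y<\frac\pi2$. Let $\beta=\sqrt{\pi^2/4-Y^2}$. For $Y>0$, separate the first term of the partial fraction expansion of the tangent and bound the others by their values at $\beta=0$:

$$\frac{\tan\beta}\beta=\sum_{k\ge0}\frac2{(k+\frac12)^2\pi^2-\beta^2}\ge\frac2{Y^2}+1-\frac8{\pi^2}>\frac2{Y^2}+\frac16.$$

By (A.1), $\beta\cot\beta\le\mu$. This also holds for $Y=0$.

Let $\varphi=\sin(\beta\tau)/\beta$. The Wronskian $n'\varphi-n\varphi'$ equals $-1$ at $\tau=0$ and is non-negative at $\tau=1$. Its derivative is $(\frac{\pi^2}4-\Lambda^2)n\varphi$. Therefore

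$$\frac{\pi^2}4-\Lambda^2\ge\frac1X,\qquad X=\int_0^1n\varphi\,d\tau.\tag{A.2}$$

In particular $\Lambda<\frac\pi2$. Since $-\delta^2\le\mu^2\le1$, we have $n\le\cosh\tau+m_0\sinh\tau$. Using $\varphi\le\tau$ gives $X\le1-e^{-1}+m_0e^{-1}$.

Both $\frac\pi2(1-e^{-1})$ and $\frac{\pi^2}{4e}$ are less than $1$, so $\Lambda^2X<\Lambda+m_0$. Thus

$$\Psi-\Lambda^2=\frac{\Lambda^2}{m_0+\sqrt{\Lambda^2+m_0^2}}\le\frac{\Lambda^2}{m_0+\Lambda}<\frac1X.$$

With (A.2), this gives $\Psi<\pi^2/4$.

### A.2 Case II: $\mu\ge1$

From (3.7), $(1/\bar m)'=\hat Q^2/n'^2$. Jensen's inequality gives

$$\frac1\mu-\frac1{m_0}=\hat Q^2\int_0^1\frac{d\tau}{n'^2}\ge\frac{\hat Q^2}{(n(1)-1)^2}\ge\frac{\hat Q^2}{n(1)^2}=\delta^2+\mu^2.$$

Hence $\Lambda^2\le W-1/m_0$, where $W=Y^2-\mu^2+1/\mu$. It follows that

$$\Psi\le\Lambda^2\left(1+\frac1{2m_0}\right)\le\frac12\left(W-\frac1{m_0}\right)\left(2+\frac1{m_0}\right)\le\frac{(W+2)^2}8.$$

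Put $s=Y^2$, so that $s\ge2\mu\ge2$. We have $Y^2-\mu^2=s/\cosh^2(Y/2)$ and $\cosh^2(Y/2)\ge1+\frac s4+\frac{s^2}{48}$. With (A.1),

$$W\le\frac{48s}{48+12s+s^2}+\frac2s+\frac16\le\frac{25}{11}+\frac16.$$

The last step is equivalent to $25s^3-250s^2+936s-1056\ge0$. This cubic equals $16$ at $s=2$, and it is increasing because its derivative has negative discriminant. Therefore

$$\Psi\le\frac18\left(\frac{293}{66}\right)^2<2.464<\frac{\pi^2}4.$$

## B The asymptotic solution

In the theory (5.6), the ansatz of §5.1 leads to (5.1) together with

$$\dot M=\frac{r^2\rho}2,\qquad\frac{\dot h}h=\frac{r(\rho+p)}{2B},\qquad\frac d{dr}\left(hBr^2\dot\theta\right)=h\theta\left[2+\frac{r^2(e_r+2e_\perp)}{1+\theta^2}\right].\tag{B.1}$$

Here $\rho$ and $p$ are the sums of densities implied by (5.3). The angular Einstein equation follows from the Bianchi identity.

Set $x=1/r$ and

$$\theta=x^2v_1,\quad hBr^2\dot\theta=-xv_2,\quad a_1=x^2v_3,\quad q_1=-xv_4,\quad h=1+xv_5.$$

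Group the unknowns as

$$\mathbf X=(M,\ q_0,\ v_1+v_2,\ v_3+v_4),\qquad\mathbf Y=(v_2-2v_1,\ v_4-2v_3,\ v_5).$$

The equations then take the form

$$x\frac{d\mathbf X}{dx}=x\,\mathbf F_1,\qquad x\frac{d\mathbf Y}{dx}=-\mathrm{diag}(3,3,1)\,\mathbf Y+x\,\mathbf F_2,$$

with $\mathbf F_{1,2}$ analytic in $(x,\mathbf X,\mathbf Y)$ near $x=0$. By Proposition 1 of [16], a system of this form has a local solution with prescribed $\mathbf X(0)$ and with $\mathbf Y(0)=0$. The solution is analytic in $x$ and in $\mathbf X(0)$.

Take $\mathbf X(0)=(M_\infty,\varepsilon,\varepsilon,\varepsilon)$. For $\varepsilon=0$ this is Schwarzschild. By smooth dependence on initial data, for small $\varepsilon>0$ the solution extends to all $r\ge r_*>2M_\infty$, and it tends smoothly to Schwarzschild as $\varepsilon\to0$.

Near infinity, $\theta$, $-\dot\theta$, $a_1$ and $-q_1$ are positive. Equations (5.1) and (B.1) preserve these signs inwards, which gives the monotonicity used in §5.2.
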